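\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Lip}{\operatorname{Lip}}
\title[Exponential mixing at every noise intensity]{Exponential mixing of infinite white $\alpha$-stable systems at every noise intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider lattice spin systems with unbounded Lipschitz interactions, driven by independent symmetric $\alpha$-stable noises of intensity $\sigma$. We extend the mixing theorem of Xu and Zegarli\'nski to all $0<\alpha\le2$ and to non-monotone drifts, with the optimal range of exponents and a weaker condition on the interaction. For the drifts $-cx-x^p$ in dimension $d\ge2$, this condition is sharp up to a constant factor. We then prove that for $\alpha<2$ weakly coupled multi-well systems have no low temperature phase transition: one bound on the interaction gives exponential mixing for every $\sigma>0$, at a rate of order $\sigma^\alpha$ for small $\sigma$. This is false for Brownian noise.

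\medskip\noindent{\it Key words and phrases:} Exponential mixing, White symmetric $\alpha$-stable processes, Mirror coupling, Metastability, Toom's rule.

\noindent{\it 2020 Mathematics Subject Classification.} 60K35, 60H10, 60G52, 37L55.
\end{abstract}
\maketitle

\section{Introduction}

Infinite dimensional equations with stable noise fall outside the square integrable theory of L\'evy driven spin systems in \cite{PZ}, and they usually have no explicit invariant measure. Their ergodicity has been proved for parabolic equations with bounded nonlinearity \cite{PSXZ} and for lattice systems with a uniformly dissipative drift \cite{XZ}. In finite dimensions, couplings only need dissipativity at large distances (\cite{Ma}, \cite{LW}). They also handle weak mean field interactions when the noise has a first moment (\cite{LMW}, \cite{HYY}).

This paper concerns the system
\begin{equation}\label{e:sys}
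\begin{cases}
dX_i(t)=[J_i(X_i(t))+I_i(X(t))]\,dt+\sigma\,dZ_i(t),\\
X_i(0)=x_i,
\end{cases}\qquad i\in\Z^d,
\end{equation}
where $\sigma>0$ and the $Z_i$ are independent symmetric $\alpha$-stable processes. Let $c=\inf(-J_i')$, and let $\eta$ bound the sums of the Lipschitz constants of the $I_i$. Xu and Zegarli\'nski \cite{XZ} proved that if $1<\alpha\le2$ and $\eta<c$, then \eqref{e:sys} mixes with exponent $\frac18\wedge\frac{c-\eta}2$. We have two reasons to return to this system.

The first is that the condition $\eta<c$ makes no use of the noise. Theorem \ref{t:mix} replaces $c$ by a constant $c_*\ge c$ which does. It holds for all $0<\alpha\le2$ and gives every exponent below $(1\wedge\alpha)(c_*-\eta)$, which is best possible in general. The constant $c_*$ is positive whenever the drift is dissipative at large distances. The proof follows the idea of Eberle's componentwise reflection coupling for diffusions \cite{Eb}, with a mirror coupling of the kind used in \cite{Ma}.

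The second reason is the low temperature regime, which is the subject of our main result. If $J$ has several wells, then $c_*\to0$ as $\sigma\to0$. The thresholds in \cite{Eb}, \cite{LMW} and \cite{HYY} depend on the noise as well. For Brownian noise this is unavoidable, since a weak ferromagnetic coupling produces several phases at low temperature. Theorem \ref{t:low} shows that stable noise behaves differently: \emph{for $\alpha<2$ the admissible strength of the interaction does not depend on $\sigma$}. The mechanism is that a spin changes well by a single large jump, whose rate is hardly affected by its neighbours. For finitely many degrees of freedom this picture is due to Imkeller and Pavlyukevich \cite{IP}; see also \cite{HP}. On an infinite lattice, however, some spins are always close to an unstable equilibrium, where they amplify small differences. We control this amplification by fractional moments, in the spirit of \cite{AM}.

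Some restriction on the interaction is necessary. For McKean--Vlasov equations with stable noise this is shown in \cite{BW}. Theorem \ref{t:toom} proves it for nearest neighbour interactions, by comparison with Toom's automata \cite{To}; continuous dynamics imitating Toom's rule also appear in the physics literature, e.g.\ in \cite{SLK}. We do not determine the exact critical coupling, and we leave strong interactions in $d=1$ open.

Here are two examples, neither of which satisfies $\eta<c$. First, let $J_i(y)=-y^3$ and let the noise be Cauchy. Then every interaction with $\eta<\sigma^{2/3}$ gives exponential mixing. Second, take the lattice Allen--Cahn equation, $J_i(y)=y-y^3$ and $I_i(x)=\beta\sum_{|j-i|=1}(x_j-x_i)$, with $\alpha<2$. If $|\beta|\le\beta_0(\alpha,d)$, it is exponentially mixing for every $\sigma>0$, uniformly in the initial configuration.

Section 2 contains the assumptions, the results and two estimates. The dynamics is constructed in Section 3. Theorems \ref{t:mix} and \ref{t:low} are proved in Sections 4 and 5, and Theorem \ref{t:toom} in the appendix.

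\section{Notation, assumptions, main results and two basic estimates}

\subsection{Notation, assumptions and main results}
We normalize the noise by $\E e^{\mathrm i\xi Z_i(t)}=e^{-t|\xi|^\alpha}$, $0<\alpha\le2$. We write $\p^\alpha$ for the generator of $Z_i$, and $(\F_t)$ for the filtration of the whole noise. As in \cite{XZ}, $|i|$ is the $\ell^1$ norm on $\Z^d$ and the state space is
$$\B=\bigcup_{R,\rho>0}B_{R,\rho},\qquad B_{R,\rho}=\{x\in\R^{\Z^d}:\ |x_i|\le R(1+|i|)^\rho\text{ for all }i\},$$
with the product topology. A nonnegative matrix $(a_{ij})$ is \emph{rapidly decreasing} if $\sup_i\sum_ja_{ij}(1+|i-j|)^\rho<\infty$ for every $\rho$. The following is assumed throughout.

\begin{assumption}\label{a:IJ}\leavevmode
\begin{enumerate}
\item $I_i(0)=0$ and $|I_i(x)-I_i(y)|\le\sum_ja_{ij}|x_j-y_j|$ on $\B$, where $a$ is rapidly decreasing. We set $\eta=\sup_i\sum_ja_{ij}$.
\item The $J_i$ are continuous, $\sup_i|J_i(0)|<\infty$, and $c:=\inf_{r>0}\kappa(r)>-\infty$, where
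$$\kappa(r)=\inf_{i\in\Z^d,\,y\in\R}\frac{J_i(y-r)-J_i(y+r)}{2r}.$$
\end{enumerate}
\end{assumption}

This is weaker than the standing assumption of \cite{XZ}, which also requires $J_i'\le0$, polynomial growth of $J_i$ and stretched exponential decay of $a$. For differentiable drifts, $c$ is the same constant as there.

Let $\Psi$ be the set of even functions $\psi\in C_b^\infty(\R)$ with $0\le\psi\le1$. Define
\begin{equation}\label{e:cstar}
\A\psi(r)=\kappa(r)\psi(r)-\frac{\sigma^\alpha}r\int_0^r\p^\alpha\psi(u)\,du,\qquad c_*=\sup_{\psi\in\Psi}\,\inf_{r>0}\A\psi(r).
\end{equation}
The choice $\psi=1$ shows that $c_*\ge c$. Better bounds are given in Proposition \ref{p:cstar}. We also use the following notation.
\begin{itemize}
\item Absolute values of sequences, and inequalities between sequences, are taken coordinatewise.
\item $\D$ is the space of bounded Lipschitz functions $f$ which depend on a finite set $\Lambda(f)$ of coordinates. We write $\|f\|=\sup|f|$ and $|||f|||=\sum_i\Lip_i(f)$, where $\Lip_i(f)$ is the Lipschitz constant in $x_i$.
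\item A \emph{solution} has c\`adl\`ag coordinates, and $(\sup_{t\le T}|X_i(t)|)_i\in\B$ for all $T$.
\end{itemize}

\begin{thm}\label{t:ex}
Almost surely, \eqref{e:sys} has a unique solution $X^x$ for every $x\in\B$. The formula $P_tf(x)=\E f(X^x(t))$ defines a Markov semigroup on $\mathcal B_b(\B)$.
\end{thm}

\begin{thm}\label{t:mix}
Let $0<\alpha\le2$ and $\eta<c_*$. Then $P_t$ has a unique invariant probability measure $\mu$ on $\B$. Let $0<\lambda<c_*-\eta$, and let $q\in(0,1]$ satisfy $q<\alpha$. For $x\in\B$, $f\in\D$ and $t\ge0$,
\begin{equation}\label{e:mix}
|P_tf(x)-\mu(f)|\le Ce^{-q\lambda t}\,\|f\|^{1-q}\,|||f|||^q,
\end{equation}
where $C$ depends only on the system and on $\lambda,q,x,\Lambda(f)$.
\end{thm}

In the next two theorems $J_i=J\in C^1(\R)$ for all $i$, and for some $L>0$
\begin{equation}\label{e:growth}
J'(y)\le L-y^2/L\qquad(y\in\R).
\end{equation}
Every polynomial of odd degree at least $3$ with negative leading coefficient satisfies \eqref{e:growth}.

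\begin{thm}\label{t:low}
Let $0<\alpha<2$ and $0<\gamma\le1$. Assume \eqref{e:growth}, and that $J'\ne0$ at every zero of $J$. There are $\beta_0,\lambda,C>0$, depending only on $J,\alpha,d,\gamma$, with the following property. If
$$a_{ij}\le\beta_0e^{-|i-j|^\gamma}\qquad\text{for all }i,j,$$
then for every $\sigma>0$ there is a unique invariant probability measure $\mu$ on $\B$, and
\begin{equation}\label{e:low}
\sup_{x\in\B}|P_tf(x)-\mu(f)|\le Ce^{-\lambda(\sigma^\alpha\wedge1)t}\,|||f|||\qquad(f\in\D,\ t\ge1).
\end{equation}
\end{thm}

We call the system \emph{non-ergodic} if $\inf_{t\ge0}|P_tf(x)-P_tf(y)|>0$ for some $f\in\D$ and $x,y\in\B$.

\begin{thm}\label{t:toom}
Let $d\ge2$ and $0<\alpha\le2$.
\begin{enumerate}
\item Under \eqref{e:growth}, there is a bounded nearest neighbour interaction for which the system is non-ergodic for all small $\sigma$.
\item Let $J(y)=-cy-y^p$ with $c\ge0$ and $p\ge3$ odd. For every $\sigma>0$ the system is non-ergodic for some nearest neighbour interaction with
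$$\eta\le c+C\sigma^{\alpha(p-1)/(\alpha+p-1)}\le C'c_*.$$
Here $C$ and $C'$ depend only on $\alpha$ and $p$.
\end{enumerate}
\end{thm}

\begin{rem}[Sharpness]
(i) Let $J_i(y)=-cy$, $I_i(x)=\eta x_i$ and $\delta=c-\eta>0$. Then
$$\E e^{\mathrm iX_0(t)}=\exp\Big\{\mathrm ix_0e^{-\delta t}-\frac{\sigma^\alpha}{\alpha\delta}(1-e^{-\alpha\delta t})\Big\}.$$
The test functions $\sin x_0$ and $\cos x_0$ show that no exponent above $(1\wedge\alpha)\delta$ is possible. Theorem \ref{t:mix} gives every exponent below it.

(ii) If $J$ has two stable zeros, the order $\sigma^\alpha$ in \eqref{e:low} is optimal as $\sigma\to0$; see Remark \ref{r:slow}.

(iii) By Theorem \ref{t:toom}(1), Theorem \ref{t:low} needs a small interaction. By Theorem \ref{t:toom}(2) with $c=0$, its hypothesis on the zeros of $J$ cannot be dropped.

(iv) Theorem \ref{t:low} fails for $\alpha=2$. For the lattice Allen--Cahn equation with $d\ge3$ and any $\beta>0$, infrared bounds \cite{FSS} give several Gibbs states when $\sigma$ is small, and these are invariant \cite{DR}.
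\end{rem}

\subsection{Two basic estimates}

\subsubsection{Estimates for the matrix $a$}
A rapidly decreasing matrix $m$ maps $\B$ into $\B$, and $\sup_i\sum_jm_{ij}^q<\infty$ for every $q>0$.

\begin{lem}\label{l:a}
For $t\ge0$ and $\eta'>\eta$, the matrices $e^{ta}$ and $w=\sum_{n\ge0}(a/\eta')^n$ are rapidly decreasing. Moreover $w_{ii}\ge1$, $wa\le\eta'w$ and $\sum_jw_{ij}\le(1-\eta/\eta')^{-1}$.
\end{lem}

\begin{proof}
For $n\ge1$ we have $(1+|i_0-i_n|)^\rho\le n^\rho\sum_{k=1}^n(1+|i_{k-1}-i_k|)^\rho$. Hence $\sum_j(a^n)_{ij}(1+|i-j|)^\rho\le C_\rho n^{\rho+1}\eta^{n-1}$, which proves the first claim. The others follow from the series for $w$.
\end{proof}

In particular, Gronwall's lemma holds in the following form, by iteration. If $L\ge0$, $v\in\B$, and $u(t)\ge0$ is bounded on $[0,T]$ by an element of $\B$, then
\begin{equation}\label{e:gron}
u(t)\le v+\int_0^t(L+a)u(s)\,ds\ \text{ on }[0,T]\quad\Longrightarrow\quad u(t)\le e^{t(L+a)}v.
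\end{equation}

\subsubsection{One dimensional estimates for the stable law}
Let $g$ be the density of $Z_0(1)$ divided by its value at $0$. It belongs to $\Psi$. Since the stable law is a mixture of centred Gaussian laws, $g$ is positive and decreasing on $[0,\infty)$. For $\psi\in\Psi$ put
$$\psi_s(r)=\E\psi(r+\sigma Z_0(s)),\qquad\phi_s(r)=\int_0^r\psi_s(u)\,du.$$

\begin{lem}\label{l:mirror}
For $u,v\in\R$ and $h>0$ there is a coupling $(U,V)$ of the laws of $u+\sigma Z_0(h)$ and $v+\sigma Z_0(h)$ such that $\E\phi_0(|U-V|/2)=\phi_h(|u-v|/2)$.
\end{lem}

\begin{proof}
We may take $u=-v=r\ge0$. Let $G$ be the density of $\sigma Z_0(h)$. Put the common part of $G(\cdot-r)$ and $G(\cdot+r)$ on the diagonal. The rest of the first density is $(G(y-r)-G(y+r))1_{y>0}$, and the rest of the second is its mirror image. On these parts take $V=-U$. By Fubini's theorem and symmetry,
\begin{align*}
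\E\phi_0(|U-V|/2)&=\int_0^\infty\phi_0(y)\big(G(y-r)-G(y+r)\big)\,dy\\
&=\int_0^\infty\psi(y)\int_{y-r}^{y+r}G(z)\,dz\,dy=\frac12\int_{-r}^r\psi_h(y)\,dy.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{p:cstar}
Let $c_\infty=\liminf_{r\to\infty}\kappa(r)$.
\begin{enumerate}
\item Let $0\le b\le1$, $l>0$ and $m=\sigma^\alpha/(\alpha l^\alpha)$. For $\psi=b+(1-b)g(\cdot/l)$,
\begin{equation}\label{e:test}
\A\psi(r)=b\kappa(r)+(1-b)(\kappa(r)+m)\,g(r/l).
\end{equation}
\item If $c_\infty>c\vee0$, then $c_*>c\vee0$ for every $\sigma$, and $\liminf_{\sigma\to\infty}c_*\ge c_\infty$.
\item If $J_i(y)=-cy-y^p$ with $c\ge0$ and $p\ge3$ odd, then $c_*\ge C(\alpha)^{-1}\sigma^{\alpha(p-1)/(\alpha+p-1)}$. For $\alpha=1$ and $p=3$ we have $c_*\ge\sigma^{2/3}$.
\item If $J_i=J\in C^1$ and $J'>0$ somewhere, then $c_*\le C(J,\alpha)\sigma^\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The function $t^{-1/\alpha}g(t^{-1/\alpha}u)$ solves $\p_t=\p^\alpha$. Integrating this equation over $u\in[0,r]$ at $t=1$ gives $\int_0^r\p^\alpha g=-rg(r)/\alpha$. Now rescale.

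(2) Fix $c'\in(c\vee0,c_\infty)$ and $R$ with $\kappa\ge c'$ on $[R,\infty)$. If $c+m\ge0$, then \eqref{e:test} is at least $bc'$ for $r\ge R$, and at least $bc+(1-b)(c+m)g(R/l)$ for $r\le R$. Letting $\sigma\to\infty$ with $l$ and $b<1$ fixed gives the second claim. For the first claim there are three cases.

If $c\le0$, take $m>-c$ and then $b>0$ small. If $c>0$ and $\alpha<2$, take $b\in(c/c',1)$ and $l$ large; then $(c+m)g(R/l)>c$, because $1-g(R/l)=O(l^{-2})$. If $c>0$ and $\alpha=2$, use instead $\psi=1-bh$, where $h\ge0$ is an even $C_b^\infty$ function equal to $e^{cr^2/(2\sigma^2)}-1$ on $[-R,R]$. Then $\A\psi\ge c+bc$ on $(0,R]$ and $\A\psi\ge c'-O(b)$ on $[R,\infty)$, so a small $b>0$ will do.

(3) Here $\kappa(r)\ge r^{p-1}$. Take $l=\sigma^{\alpha/(\alpha+p-1)}$, so that $m=l^{p-1}/\alpha$. With $b=\frac12$, \eqref{e:test} is at least $\frac12l^{p-1}\min(1,g(1)/\alpha)$. If $\alpha=1$ and $p=3$, take $b=0$ and use $g(r)=1/(1+r^2)$.

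(4) Here $\kappa\le0$ on some interval $(0,r_0)$. Let $\chi\ge0$ be smooth, compactly supported in this interval, with $\int r\chi(r)\,dr=1$. Put $\Xi(u)=\int_{|u|}^\infty\chi$, so that $\Xi\in C_c^\infty(\R)$. For every $\psi\in\Psi$,
$$\inf\A\psi\le\int r\chi(r)\A\psi(r)\,dr\le-\frac{\sigma^\alpha}2\int_\R\Xi\,\p^\alpha\psi\le\sigma^\alpha\|\p^\alpha\Xi\|_{L^1}.\qedhere$$
\end{proof}

\section{Existence of the infinite dimensional dynamics}

\subsection{Galerkin approximation}
We solve the equation path by path. Fix $T$, and let $z_i$ be c\`adl\`ag functions on $[0,T]$ with $z_i(0)=0$ and $|z(t)|\le z^*$ for some $z^*\in\B$. Consider
\begin{equation}\label{e:det}
X_i(t)=x_i+\int_0^t[J_i(X_i(s))+I_i(X(s))]\,ds+z_i(t).
\end{equation}
The Galerkin approximation $X^N$ solves \eqref{e:det} for $i\in\Gamma_N=[-N,N]^d$, and $X_i^N\equiv x_i$ for $i\notin\Gamma_N$. In this section $L=(-c)\vee0$.

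\begin{prop}\label{p:det}
For $x\in\B$, equation \eqref{e:det} has a unique solution, and the following hold.
\begin{enumerate}
\item $|X(t)|\le e^{T(L+a)}(|x|+2z^*+T\sup_i|J_i(0)|)$.
\item If $X,Y$ are solutions with the same $z$, then $D_i=|X_i-Y_i|$ is absolutely continuous, and almost everywhere
\begin{equation}\label{e:diff}
\dot D_i\le-\kappa(D_i/2)D_i+(aD)_i,
\end{equation}
where the first term is $0$ if $D_i=0$. In particular $D(t)\le e^{t(L+a)}D(0)$.
\item $X_i^N\to X_i$ uniformly on $[0,T]$. If $|z^n(t)|\le z^*$ and $z_i^n\to z_i$ almost everywhere for each $i$, then the corresponding solutions satisfy $X_i^n-z_i^n\to X_i-z_i$ uniformly.
\end{enumerate}
\end{prop}

\begin{proof}
Subtracting the equations gives \eqref{e:diff}. With \eqref{e:gron} this proves (2) and uniqueness.

Suppose that $X_i(t)>0$. Since the last time at which $X_i$ was nonpositive, or since time $0$ if there is none, we have had $J_i(X_i)\le|J_i(0)|+LX_i$. Integrate over this interval, and argue symmetrically if $X_i(t)<0$. This gives
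$$|X_i(t)|\le|x_i|+2z_i^*+T|J_i(0)|+\int_0^t\big((L+a)|X(s)|\big)_i\,ds,$$
and (1) follows from \eqref{e:gron}.

The approximation $X^N$ exists locally by Carath\'eodory's theorem. It obeys the same bound, so it exists on $[0,T]$. For fixed $i$ and large $N$, the functions $X_i^N-z_i$ are uniformly bounded and uniformly Lipschitz. Thus every subsequence has a further subsequence which converges in each coordinate. By dominated convergence the limit solves \eqref{e:det}. This proves existence and, by uniqueness, the first part of (3). The second part is proved in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{t:ex}}
The variables $Z_i^*=\sup_{t\le T}|Z_i(t)|$ are identically distributed and have moments of every order $q<\alpha$. By the Borel--Cantelli lemma, $Z^*\in\B$ almost surely for all $T$. So Proposition \ref{p:det} applies with $z=\sigma Z$. As a limit of Galerkin approximations, the solution is adapted and jointly measurable in $x$ and the noise. Uniqueness and the independence and stationarity of the increments give the Markov property. \qed

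\medskip
By Proposition \ref{p:det}(1), Lemma \ref{l:a} and the subadditivity of $u\mapsto u^q$, we also have
\begin{equation}\label{e:mom}
\sup_i\E\sup_{t\le1}|X_i^0(t)|^q<\infty\qquad(0<q\le1,\ q<\alpha).
\end{equation}

\section{Proof of the general mixing result}

The main ingredient is a gradient bound. It needs no moments of the noise.

\begin{lem}\label{l:grad}
Let $\lambda>0$ and $\eta'>\eta$, and let $w$ be as in Lemma \ref{l:a}. Suppose that $\psi\in\Psi$ satisfies $\psi\ge b>0$ and $\inf\A\psi>\lambda+\eta'$. Then for $f\in\D$ and $x,y\in\B$,
\begin{equation}\label{e:grad}
|P_tf(x)-P_tf(y)|\le b^{-1}e^{-\lambda t}\sum_i\Lip_i(f)\,(w|x-y|)_i.
\end{equation}
\end{lem}

\begin{proof}
Since $\psi\ge b$ and $\p^\alpha\psi$ is bounded, the hypothesis remains true if $\kappa$ is replaced by $\kappa\wedge M$ with $M$ large. So does \eqref{e:diff}. We may therefore assume that $\kappa$ is bounded. As $s\to0$, we have $\psi_s\to\psi$ and $\p^\alpha\psi_s\to\p^\alpha\psi$ uniformly. Hence $\inf\A\psi_s\ge\lambda+\eta'$ for $0\le s\le h$, if $h$ is small enough.

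Take $h=t/n$ and drive \eqref{e:det} by $\sigma Z(h\lfloor s/h\rfloor)$. One step of this scheme follows the noiseless equation for time $h$ and then adds an increment of the noise. For two noiseless solutions put $r_j=D_j/2$. By \eqref{e:diff} and $0\le\psi_s\le1$,
$$\frac d{ds}\phi_s(r_j(s))\le-r_j\A\psi_s(r_j)+(ar)_j\le-\lambda\phi_s(r_j)-\eta'r_j+(ar)_j.$$
Multiply by $w_{ij}e^{\lambda s}$, integrate over $[0,h]$ and sum over $j$. Since $wa\le\eta'w$,
$$\sum_jw_{ij}\phi_h(r_j(h))\le e^{-\lambda h}\sum_jw_{ij}\phi_0(r_j(0)).$$
Now add the noise, using the coupling of Lemma \ref{l:mirror} independently at each site. The left side above is then the conditional expectation of $\sum_jw_{ij}\phi_0(r_j)$ at the end of the step.

Iterate $n$ times, and use $br\le\phi_0(r)\le r$ and $w_{ii}\ge1$. We obtain a coupling of the schemes started at $x$ and $y$ for which
$$\E|X_i^n(t)-Y_i^n(t)|\le b^{-1}e^{-\lambda t}(w|x-y|)_i\qquad\text{for all }i.$$
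This proves \eqref{e:grad} for the scheme. Let $n\to\infty$ and apply Proposition \ref{p:det}(3).
\end{proof}

\begin{lem}\label{l:inv}
Suppose that $\sup_{i,t}\PP(|X_i^0(t)|\ge M)\le CM^{-q}$ for some $q>0$ and all $M>0$. Suppose also that, for every $f\in\D$, $P_tf(x)$ converges as $t\to\infty$ to a limit independent of $x$. Then this limit is $\mu(f)$, where $\mu$ is the unique invariant probability measure on $\B$.
\end{lem}

\begin{proof}
For $\rho>d/q$, a union bound gives $\PP(X^0(t)\notin B_{R,\rho})\le CR^{-q}$. The sets $B_{R,\rho}$ are compact. So the law of $X^0(t)$ converges weakly to a probability measure $\mu$ with $\mu(\B)=1$. By Proposition \ref{p:det}(2), the bounded function $P_sf$ is continuous on each $B_{R,\rho}$. Therefore $\mu(P_sf)=\lim_tP_{t+s}f(0)=\mu(f)$. If $\mu'$ is invariant, then $\mu'(f)=\mu'(P_tf)\to\mu(f)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:mix}}]
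Choose $\eta'>\eta$ and $\psi\in\Psi$ with $\inf\A\psi>\lambda+\eta'$. Since $\A1\ge c$, this remains true for $b+(1-b)\psi$ when $b>0$ is small. Thus \eqref{e:grad} holds. Together with the trivial bound $2\|f\|$, it gives
\begin{equation}\label{e:gradq}
|P_tf(y)-P_tf(0)|\le Ce^{-q\lambda t}\|f\|^{1-q}|||f|||^q\sum_{i\in\Lambda(f)}\sum_jw_{ij}^q|y_j|^q.
\end{equation}
Put $y=X^0(s)$ with $s\le1$ and use \eqref{e:mom}. This bounds $|P_{t+s}f(0)-P_tf(0)|$. Summing over consecutive unit intervals, we get for all $t'\ge t$
\begin{equation}\label{e:cauchy}
|P_{t'}f(0)-P_tf(0)|\le C|\Lambda(f)|\,e^{-q\lambda t}\|f\|^{1-q}|||f|||^q.
\end{equation}
With $t=0$ and $f(x)=|x_i|\wedge M$, this yields $\PP(|X_i^0(t')|\ge M)\le CM^{-q}$. So Lemma \ref{l:inv} applies. Letting $t'\to\infty$ in \eqref{e:cauchy} and adding \eqref{e:gradq} proves \eqref{e:mix}.
\end{proof}

\section{Proof of mixing at every noise intensity}

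We assume the hypotheses of Theorem \ref{t:low}, with $a_{ij}\le\beta e^{-|i-j|^\gamma}$, and put $\e=\sigma^\alpha$. Constants $C$ depend only on $J,\alpha,d,\gamma$. Until the last step of the proof, both $\beta$ and $\e$ are small in terms of these data. The jumps of $\sigma Z_i$ form a Poisson process of intensity $C_\alpha\e|z|^{-1-\alpha}\,ds\,dz$.

We compare two solutions driven by the same noise. A site at which they occupy different wells is repaired at a rate of order $\e$. The aim is to show that such sites create new ones at a rate which is a small multiple of $\e$.

\subsection{Pathwise bounds}
For two solutions $X,Y$ with the same noise, let
$$D_j=|X_j-Y_j|,\qquad\omega_{ij}=e^{-|i-j|^\gamma/2},\qquad M_i=\sup_j\omega_{ij}D_j.$$
Since $\omega_{ij}\omega_{jk}\le\omega_{ik}$ and $a_{jk}\le\beta\omega_{jk}^2$, we have
\begin{equation}\label{e:M}
\omega_{ij}M_j\le M_i,\qquad(aD)_j\le C\beta M_j.
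\end{equation}

\begin{lem}\label{l:down}
There is $C_0\ge1$ such that $D_j(t)\le C_0(1+t^{-1/2})$ for all $j$ and $t>0$. If $\sup_jD_j(0)\le2C_0$, then $\sup_jD_j(t)\le2C_0$ for all $t$, and
\begin{equation}\label{e:grow}
\begin{aligned}
M_i(s+t)&\le e^{(L+1)t}M_i(s),\\
D_i(s+t)&\le e^{(L+1)t}\big(D_i(s)+C\beta M_i(s)\big).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:growth}, $\kappa(r)\ge r^2/(3L)-L$. So \eqref{e:diff} gives
$$\dot D_j\le LD_j-D_j^3/(12L)+(aD)_j.$$
We may assume $\eta\le1$. For large $C_0$, both $\bar D=C_0(1+t^{-1/2})$ and $\bar D=2C_0$ satisfy $\bar D'\ge(L+1)\bar D-\bar D^3/(12L)$. In either case $u_j=(D_j-\bar D)_+$ starts from $0$ and satisfies $\dot u\le(L+a)u$. By \eqref{e:gron}, $u=0$. Finally, \eqref{e:grow} follows from $\dot D_j\le LD_j+C\beta M_j$, \eqref{e:M} and the scalar Gronwall lemma.
\end{proof}

\subsection{Wells, barriers and quiet cells}
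The function $J$ has finitely many zeros. Choose disjoint closed intervals of a common radius $\varrho\le1$, centred at the zeros, on which $|J'|\ge2\nu$ for some $\nu\in(0,1]$. Such an interval is a \emph{well} if $J'<0$ on it, and a \emph{barrier} if $J'>0$. The \emph{core} of a well is the concentric interval of radius $\varrho/2$. The rightmost interval is a well, and its core is called the \emph{top core}.

Let $\delta>0$ be a small constant, to be fixed in terms of $J$ in Lemma \ref{l:1d}. A jump of $\sigma Z_i$ is \emph{big} if its absolute value exceeds $\delta$. Let $Z_i^\flat$ be $\sigma Z_i$ with its big jumps removed. The \emph{cell} $(i,n)$ is the site $i$ during the time interval $(n,n+1]$.

\begin{lem}\label{l:reg}
For each cell $(i,n)$ there is an event of probability at least $1-C\e^2$, determined by the increments of the whole noise on $[n,n+1]$, on which
$$\sup_{n\le t\le n+1}|Z_i^\flat(t)-Z_i^\flat(n)|\le2\delta,\qquad\int_n^{n+1}|I_i(X(t))|\,dt\le\delta$$
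for every solution $X$.
\end{lem}

\begin{proof}
Take $n=0$. For $u>0$ we have $\E e^{uZ_i^\flat(1)}\le\exp(C\e e^{u\delta})$. Doob's inequality with $e^{u\delta}=1/\e$ shows that the first bound fails with probability at most $C\e^2$.

Let $\xi$ solve \eqref{e:sys} with $I=0$ and $\xi(0)=0$. Starting from time $0$, consider the successive times at which $\sigma Z_j$ has moved by more than $1$ since the previous such time. Let $N_j$ be their number in $(0,1]$. By the strong Markov property, $\PP(N_j\ge k)\le(C\e)^k$.

Let $\tau$ be $0$ or one of these times. Until the next one, $U=\xi_j-\sigma(Z_j-Z_j(\tau))$ satisfies $|U|'\le C-|U|^3/C$ by \eqref{e:growth}. Hence $|\xi_j(t)|\le C(1+(t-\tau)^{-1/2})$ there, and
$$A_j:=\int_0^1|\xi_j(t)|\,dt\le C(1+N_j).$$
By \eqref{e:gron}, $|X^0-\xi|\le e^{L+a}aA$ on $[0,1]$. By Lemma \ref{l:down}, $\int_0^1|X_j-X_j^0|\,dt\le3C_0$ for every solution $X$. Since $|I_i(X)|\le(a|X|)_i$ and $\eta\le C\beta$, it follows that
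$$\int_0^1|I_i(X(t))|\,dt\le C\beta\Big(1+\sum_jp_jN_j\Big),$$
where $(p_j)$ is a probability vector depending only on $i$, $a$ and $L$. By the inequalities of Markov and Jensen,
$$\PP\Big(\sum_jp_jN_j>4\Big)\le\e^2\,\E\e^{-N_0/2}\le2\e^2.$$
This gives the second bound when $5C\beta\le\delta$.
\end{proof}

A cell is \emph{regular} if the event of Lemma \ref{l:reg} occurs. It is \emph{quiet} if it is regular and contains no big jump. Thus a cell is quiet with probability at least $1-C\e$.

\begin{lem}\label{l:1d}
There are $\delta>0$, $C_1$ and an integer $T_0$, depending only on $J$, with the following property. Suppose that the cells of site $i$ which meet $(s,s']$ are regular, and that $i$ has no big jump in $(s,s']$. Let $X$ be any solution.
\begin{enumerate}
\item If $X_i$ is in a core at an integer time in $[s,s']$, then until time $s'$ it stays in that well, and it is in the core at integer times.
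\item If $X_i$ does not stay in one barrier during $[s,t]$, then it is in a core at all integer times in $[t+T_0,s']$.
\item If $X_i(s)$ is to the right of all wells, then $X_i$ is in the top core at all integer times in $[s+T_0,s']$.
\item $|X_i|\le C_1$ on $[s+1,s']$.
\end{enumerate}
\end{lem}

\begin{proof}
On $[s,s']$ we have $dX_i=J(X_i)dt+d\zeta$, where $\zeta$ oscillates by at most $5\delta$ in each cell. Let $\varphi$ be the flow of $\dot y=J(y)$. Since $J'\le L$, the argument for Proposition \ref{p:det}(1) gives
\begin{equation}\label{e:shadow}
|X_i(u+v)-\varphi_v(X_i(u))|\le5\delta(v+2)e^{Lv}\qquad(s\le u\le u+v\le s').
\end{equation}
By \eqref{e:growth}, $\varphi_1(\R)$ is bounded, which proves (4). Inside a well the flow contracts towards the zero at rate at least $2\nu$, which proves (1) for small $\delta$.

There is $T_0$ such that, for $v\ge T_0$, $\varphi_v$ maps every point outside the barriers to within $\varrho/4$ of a stable zero. For points to the right of all wells this is the largest zero. Choose $\delta$ smaller than the gaps between the intervals, and so small that \eqref{e:shadow} is at most $\varrho/4$ for $v\le T_0+1$. The jumps of $X_i$ are at most $\delta$, so in case (2) it lies outside all barriers at some time in $[s,t]$. Now (2) and (3) follow from \eqref{e:shadow} and (1).
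\end{proof}

\begin{rem}\label{r:slow}
By Lemma \ref{l:1d}(1), a spin started at a stable zero stays in its well up to time $n$ with probability at least $1-C\e n$. If there are two stable zeros, the mixing time is therefore at least of order $\sigma^{-\alpha}$.
\end{rem}

\begin{lem}\label{l:reset}
There is $\lambda>0$, depending only on $J$ and $\alpha$, such that the following holds for each site $i$ and all integers $m\le n$. Outside an event which is independent of $\F_m$ and has probability at most $Ce^{-2\lambda\e(n-m)}$, there is an integer time in $(m,n]$ at which $X_i$ is in the top core for every solution $X$.
\end{lem}

\begin{proof}
Choose $R_0>\delta$ such that $R_0-C_1$ is to the right of all wells. Consider $T_0+2$ consecutive cells of site $i$. Suppose that the second one is regular and contains exactly one big jump, which exceeds $R_0$, and that the others are quiet. By Lemma \ref{l:1d}(4) and (3), every solution is then in the top core at the end of this block. For small $\e$ this pattern has probability at least $\e/C(J,\alpha)$. Disjoint blocks are independent, and the claim follows.
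\end{proof}

\subsection{Escape from the barriers}
Let $\Lambda_R(i)=\{j:|i-j|\le R\}$. Given a solution $X$, a set of sites is \emph{frozen} during a time interval if each of its spins stays in one well or in one barrier throughout that interval.

\begin{lem}\label{l:esc}
Let $u>0$ and $t,R\ge0$. Consider the event that $\sigma Z_i$ has a jump of absolute value larger than $u$ at some time $s\in(m,m+1]$, such that $X_i(s)$ is in a barrier and $\Lambda_R(i)$ is frozen during $[s,s+t]$. Its conditional probability given $\F_m$ is at most
$$C\e u^{-1-\alpha}\big(e^{-\nu t}+e^{-R^\gamma/2}\big).$$
\end{lem}

\begin{proof}
Fix the noise, a time $s$ and a barrier, and add a jump of size $z$ to $\sigma Z_i$ at time $s$. Consider the set of $z$ for which $X_i(s)$ is in this barrier and $\Lambda_R(i)$ is frozen during $[s,s+t]$. The jump intensity on $\{|z|>u\}$ is at most $C\e u^{-1-\alpha}$. By the Mecke formula \cite[Theorem 4.1]{LP}, it suffices to show that this set has diameter at most $C(e^{-\nu t}+e^{-R^\gamma/2})$.

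Take two of its points $z,z'$, and compare the corresponding solutions, counting time from $s$. Then $D_i(0)=|z-z'|\le2C_0$ and $D_j(0)=0$ for $j\ne i$. At each site of $\Lambda_R(i)$ the two solutions stay in the same interval. Put
$$Q=\sup_{0\le v\le t}e^{-\nu v}M_i(v),$$
which is finite by Lemma \ref{l:down}. By \eqref{e:M}, $\omega_{ij}(aD)_j(v)\le C\beta e^{\nu v}Q$.

If $j\in\Lambda_R(i)$ is in a well, then $\dot D_j\le-2\nu D_j+(aD)_j$ and $D_j(0)=0$. Hence $\omega_{ij}e^{-\nu v}D_j(v)\le C\beta Q$.

If $j\in\Lambda_R(i)$ is in a barrier, then $\dot D_j\ge2\nu D_j-(aD)_j$. Integrating backwards from $t$,
$$D_j(v)\le2C_0e^{-2\nu(t-v)}+\int_v^te^{-2\nu(v'-v)}(aD)_j(v')\,dv'.$$
Hence $\omega_{ij}e^{-\nu v}D_j(v)\le2C_0e^{-\nu t}+C\beta Q$.

If $j\notin\Lambda_R(i)$, then $\omega_{ij}D_j\le2C_0e^{-R^\gamma/2}$.

Altogether $Q\le2C_0(e^{-\nu t}+e^{-R^\gamma/2})+C\beta Q$. Since $\beta$ is small and $|z-z'|\le Q$, the proof is complete.
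\end{proof}

A spin can be held on a barrier by neighbours which are leaving theirs. The next lemma shows that the supply of such neighbours runs out. Put
$$\ell=\lceil|\log\e|^{2/\gamma}\rceil,\qquad T=3\ell^{d+2}.$$
As $\e\to0$, we have $\e T^k\to0$ for every $k$, while $e^{-\ell^\gamma/C}$ is smaller than every power of $\e$.

\begin{lem}\label{l:burn}
For every solution $X$, site $i$ and integer $m\ge0$,
$$\PP\big(X_i(m+T)\text{ is in no core}\mid\F_m\big)\le C\e T^{d+1}.$$
\end{lem}

\begin{proof}
By the Markov property we may take $m=0$. Let $E(j,n)$ be the event that $X_j(n)$ is in a barrier and $\Lambda_\ell(j)$ is frozen during $[n,n+\ell]$. Except with probability $e^{-\ell/C}$, the process $\sigma Z_j$ has a jump larger than $\sigma$ in $(n,n+\lfloor\ell/2\rfloor]$. Lemma \ref{l:esc} with $u=\sigma$, $t=\ell/2$ and $R=\ell$ therefore gives
$$\PP(E(j,n))\le e^{-\ell/C}+C\ell\sigma^{-1}\big(e^{-\nu\ell/2}+e^{-\ell^\gamma/2}\big)\le\e.$$
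So, outside an event of probability $C\e T^{d+1}$, the cell $(j,n)$ is quiet and $E(j,n)$ fails for all $j\in\Lambda_T(i)$ and $0\le n<T$. We show that $X_i(T)$ is then in a core.

Let $K=\ell^{d+1}$. For $0\le k\le K$, let $S_k$ be the set of $j\in\Lambda_T(i)$ such that $X_j$ stays in one barrier during $[0,2k\ell]$. These sets decrease. By Lemma \ref{l:1d} and $\ell\ge T_0$, each spin of $\Lambda_T(i)\setminus S_k$ stays in one well during $[(2k+1)\ell,T]$, and is in its core at time $T$. Put
$$n_k=|S_k\cap\Lambda_{(K-k)\ell}(i)|.$$
Let $j$ be counted in $n_{k+1}$. Since $E(j,(2k+1)\ell)$ fails, $\Lambda_\ell(j)$ contains a site of $S_k\setminus S_{k+1}$. That site lies in $\Lambda_{(K-k)\ell}(i)$, which contains at most $n_k-n_{k+1}$ such sites. Thus $n_{k+1}\le|\Lambda_\ell(0)|(n_k-n_{k+1})$, and for small $\e$
$$n_K\le|\Lambda_T(0)|\big(1+|\Lambda_\ell(0)|^{-1}\big)^{-K}\le CT^de^{-\ell/C}<1.$$
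Hence $i\notin S_K$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{t:low}}
Let $X=X^x$ and $Y=X^y$. Assume first that $\sup_j|x_j-y_j|\le2C_0$, so that $D_j\le2C_0$ and $M_j\le2C_0$ at all times.

At an integer time $n$, call a site $i$ \emph{joined} if $X_i(n)$ and $Y_i(n)$ lie in the same core, and \emph{split} if they lie in different cores. In both cases it is \emph{calm}. Call it \emph{excited} if it is not calm or the cell $(i,n)$ is not quiet. By Lemma \ref{l:1d}(1), a site which is not excited at time $n$ keeps its status, joined or split, at time $n+1$. If it is joined, then $\dot D_i\le-2\nu D_i+(aD)_i$ on $[n,n+1]$, and so
\begin{equation}\label{e:contract}
D_i(n+1)\le e^{-2\nu}D_i(n)+C\beta M_i(n).
\end{equation}

Let $\theta=\nu/(2L+2)$. For $q\in\{\theta,1/T\}$ define
\begin{gather*}
u_q(n)=\sup_i\E M_i(n)^q,\qquad v(n)=\sup_i\E[D_i(n)^\theta;\ i\text{ is joined at }n],\\
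\pi(n)=\sup_i\PP(i\text{ is split at }n).
\end{gather*}
All of these are bounded by $C$. Fix $N$, take $\lambda$ from Lemma \ref{l:reset}, and put
$$\|u\|_N=\max_{0\le n\le N}e^{\lambda\e n}u(n).$$
Constants will not depend on $N$. Since $\e T\to0$, a time shift of at most $3T$ changes the weight $e^{\lambda\e n}$ by a factor of at most $2$.

The exponent $1/T$ lets us look back in time at bounded cost. By \eqref{e:grow}, if $0\le n-m\le3T$ and an event $E$ satisfies $\PP(E\mid\F_m)\le p$ for a constant $p$, then
\begin{equation}\label{e:back}
\E[M_i(n)^q;E]\le Cp\,u_{1/T}(m),\qquad q\in\{\theta,1/T\}.
\end{equation}
A split site has $M_i\ge D_i\ge\varrho$. So the right side of \eqref{e:back} also bounds $\PP(E\cap\{i\text{ is split at }n\})$.

\medskip\noindent\underline{\emph{Step 1:}} The split sites control all differences.

Let $n\ge T$. By Lemma \ref{l:burn}, a given site is excited at time $n$ with conditional probability at most $C\e T^{d+1}$ given $\F_{n-T}$. By \eqref{e:back},
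$$\E[D_j(n+1)^q;\ j\text{ is excited at }n]\le C\e T^{d+1}u_{1/T}(n-T).$$
If $j$ is neither split nor excited at time $n$, then \eqref{e:contract} and \eqref{e:M} give $\omega_{ij}D_j(n+1)\le e^{-\nu}M_i(n)$ for small $\beta$. Therefore
$$M_i(n+1)^q\le e^{-\nu q}M_i(n)^q+\sum_j\omega_{ij}^qD_j(n+1)^q\,1_{\{j\text{ is split or excited at }n\}}.$$
Since $\sum_j\omega_{ij}^q\le Cq^{-d/\gamma}$, we obtain
$$u_q(n+1)\le e^{-\nu q}u_q(n)+Cq^{-d/\gamma}\big(\pi(n)+\e T^{d+1}u_{1/T}(n-T)\big).$$
A site which is joined at time $n+1$ was excited or joined at time $n$. So \eqref{e:contract} also gives
$$v(n+1)\le e^{-2\nu\theta}v(n)+C\beta^\theta u_\theta(n)+C\e T^{d+1}u_{1/T}(n-T).$$

Take $q=1/T$ first. As $1-e^{\lambda\e-\nu/T}\ge1/(CT)$,
$$\|u_{1/T}\|_N\le C+CT^{1+d/\gamma}\big(\|\pi\|_N+\e T^{d+1}\|u_{1/T}\|_N\big).$$
For small $\e$ the last term is absorbed by the left side. We insert the result into the recursions for $u_\theta$ and $v$. With $\Pi=1+\|\pi\|_N$, this yields
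\begin{equation}\label{e:step1}
\|u_{1/T}\|_N\le CT^{1+d/\gamma}\Pi,\qquad\|u_\theta\|_N\le C\Pi,\qquad\|v\|_N\le C+C(\beta^\theta+\e^{1/2})\Pi.
\end{equation}

\medskip\noindent\underline{\emph{Step 2:}} The creation of split sites.

For integers $T\le m<n$, let $F_i(m,n)$ be the event that $i$ is joined at time $m$, split at time $n$, and calm at no integer time strictly in between. Put
$$h(n)=\sup_i\PP\Big(\bigcup_{T\le m<n}F_i(m,n)\Big).$$
We claim that
\begin{equation}\label{e:step2}
\|h\|_N\le C\e\big(\|v\|_N+\beta^\theta\|u_\theta\|_N\big)+C\e^2T^{2d+2}\|u_{1/T}\|_N.
\end{equation}

On the union of the events with $n-m>T+1$, site $i$ is calm neither at time $n-1$ nor at time $n-1-T$. Apply Lemma \ref{l:burn} twice and then \eqref{e:back}. This union has probability at most $C\e^2T^{2d+2}u_{1/T}(n-1-2T)$.

Now let $k=n-m\le T+1$ and $F=F_i(m,n)$. On $F$ the cell $(i,m)$ is not quiet. Let $G$ be the event that
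\begin{itemize}
\item every site of $\Lambda_T(i)$ is calm at time $m$;
\item the cells $(j,m')$ with $j\in\Lambda_T(i)$ and $m\le m'<n$ are regular;
\item these cells contain exactly one big jump, and it is in $(i,m)$.
\end{itemize}
Suppose that $(i,m)$ is not quiet and $G$ fails. Then some site of $\Lambda_T(i)$ is not calm at time $m$, or one of these cells is not regular, or there are two big jumps, one of them in $(i,m)$. The state of the cell $(i,m)$ is independent of $\F_m$. Hence Lemmas \ref{l:reg} and \ref{l:burn} give
$$\PP\big(\{(i,m)\text{ is not quiet}\}\setminus G\mid\F_{m-T}\big)\le C\e^2T^{2d+1}.$$
By \eqref{e:back},
\begin{equation}\label{e:crowd}
\PP(F\setminus G)\le C\e^2T^{2d+1}u_{1/T}(m-T).
\end{equation}

On $F\cap G$, let $s$ be the time of the big jump. For both solutions, the spins of $\Lambda_T(i)\setminus\{i\}$ stay in their wells during $[m,n]$. If $k\ge T_0+2$, one of $X_i(n-1)$ and $Y_i(n-1)$ is in no core. By Lemma \ref{l:1d}(2), that spin stays in one barrier during $[s,s+k-2-T_0]$. Lemma \ref{l:esc} with $u=\delta$ and $R=T$, applied to $X$ and to $Y$, gives
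\begin{equation}\label{e:single}
\PP(F\cap G\mid\F_m)\le C\e\big(e^{-\nu k}+e^{-T^\gamma/2}\big)\le C\e e^{-\nu k}+C\e^2.
\end{equation}
For $k<T_0+2$ this bound holds simply because $(i,m)$ contains a big jump.

By \eqref{e:grow}, $F$ is contained in the $\F_m$-measurable event
$$H=\big\{i\text{ is joined at }m,\ \ e^{(L+1)k}\big(D_i(m)+C\beta M_i(m)\big)\ge\varrho\big\}.$$
Markov's inequality with the exponents $\theta$ and $1/T$ gives
$$\PP(H)\le Ce^{\nu k/2}\big(v(m)+\beta^\theta u_\theta(m)\big),\qquad\PP(H)\le Cu_{1/T}(m).$$
Integrate \eqref{e:single} over $H$, using these two bounds for its two terms respectively:
\begin{equation}\label{e:alone}
\PP(F\cap G)\le C\e e^{-\nu k/2}\big(v(m)+\beta^\theta u_\theta(m)\big)+C\e^2u_{1/T}(m).
\end{equation}
Summing \eqref{e:crowd} and \eqref{e:alone} over $k\le T+1$ proves \eqref{e:step2}.

\medskip\noindent\underline{\emph{Step 3:}} Closing the estimates.

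Suppose that $i$ is split at time $n\ge T$. Either it is never joined in $[T,n]$, or there is a last time $m\in[T,n)$ at which it is joined. In the second case let $n'$ be the first calm time after $m$. Then $F_i(m,n')$ occurs, and $i$ is never joined in $(n',n]$. Since $F_i(m,n')\in\F_{n'}$, Lemma \ref{l:reset} gives
$$\pi(n)\le Ce^{-2\lambda\e(n-T)}+C\sum_{n'\le n}e^{-2\lambda\e(n-n')}h(n').$$
Thus $\Pi\le C+C\e^{-1}\|h\|_N$. By \eqref{e:step1} and \eqref{e:step2},
$$\Pi\le C+C(\beta^\theta+\e^{1/2})\Pi.$$
Since $\Pi$ is finite, there are $\beta_0>0$ and $\sigma_0\in(0,1]$ such that $\Pi\le C$ whenever $\beta\le\beta_0$ and $\sigma\le\sigma_0$. As $N$ is arbitrary, \eqref{e:step1} gives $\E D_i(n)\le Cu_\theta(n)\le Ce^{-\lambda\e n}$ for all $n$.

For arbitrary $x$ and $y$, Lemma \ref{l:down} shows that $\sup_jD_j(1)\le2C_0$. By the Markov property and \eqref{e:grow},
\begin{equation}\label{e:sync}
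\sup_{x,y\in\B}\,\sup_i\,\E|X_i^x(t)-X_i^y(t)|\le Ce^{-\lambda\sigma^\alpha t}\qquad(t\ge1,\ \sigma\le\sigma_0).
\end{equation}

\medskip\noindent\underline{\emph{Step 4:}} The remaining intensities and the invariant measure.

We have $\kappa\ge-L$ and $\kappa(r)\to\infty$ as $r\to\infty$. Choose $l$ with $\sigma_0^\alpha/(\alpha l^\alpha)>L$, and then $b>0$ small. By \eqref{e:test}, a single function $\psi\ge b$ satisfies $\inf\A\psi\ge4\lambda_1$ for some $\lambda_1>0$ and all $\sigma\ge\sigma_0$. Decrease $\beta_0$ so that $\eta\le\lambda_1$. Lemma \ref{l:grad}, with exponent $\lambda_1$ and $\eta'=2\lambda_1$, gives
$$|P_tf(x)-P_tf(y)|\le2b^{-1}e^{-\lambda_1t}\,|||f|||\,\sup_j|x_j-y_j|\qquad(\sigma\ge\sigma_0).$$
We apply this after the first unit of time, using Lemma \ref{l:down}. Together with \eqref{e:sync}, and with $\lambda$ replaced by $\lambda\wedge\lambda_1$, it shows that for every $\sigma>0$
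$$\sup_{x,y\in\B}|P_tf(x)-P_tf(y)|\le Ce^{-\lambda(\sigma^\alpha\wedge1)t}\,|||f|||\qquad(t\ge1).$$
Since $P_{t+s}f(x)$ is an average of values of $P_tf$, the function $P_tf$ converges to a constant, with the same error bound.

Finally, for $t\ge1$, $X_i^0(t)$ is within $2C_0$ of the solution restarted from $0$ at time $t-1$. So \eqref{e:mom} gives the tail bound required in Lemma \ref{l:inv}. That lemma completes the proof. \qed

\section{Appendix: non-ergodic interactions}

We use Toom's stability theorem for rules which look back several steps; see \cite[Theorems 5 and 6]{To}, and \cite[Sections 1 and 2]{SST} for a modern account.

\begin{thm}[Toom]\label{t:To}
Let $A_1,\dots,A_k$ be finite nonempty subsets of $\Z^2\times\Z_{<0}$ such that no ray from the origin meets all their convex hulls. Mark the points of $\Z^3$ independently with probability $p_0$. Let $\mathcal G$ be the largest set of unmarked points such that every $v\in\mathcal G$ satisfies $v+A_m\subset\mathcal G$ for some $m$. Then $\PP(0\in\mathcal G)\to1$ as $p_0\to0$.
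\end{thm}

\begin{proof}[{\bf Proof of Theorem \ref{t:toom}}]
Let $\chi(y)=(-1)\vee(y\wedge1)$ and
$$I_i(x)=K\big(\chi(x_i)+\chi(x_{i+e_1})+\chi(x_{i+e_2})\big).$$
Thus $I_i\ge K$ whenever two of these three spins are at least $1$. By \eqref{e:growth}, we can choose $K$ so that
\begin{equation}\label{e:K}
K+J(y+\zeta)\ge4(1+y^2)\qquad(y\le3,\ |\zeta|\le\tfrac14),
\end{equation}
and so that the same holds for $-J(-\,\cdot)$ in place of $J$. The planes parallel to $e_1$ and $e_2$ do not interact, so we may take $d=2$.

\medskip\noindent\underline{\emph{Step 1:}} A local rule.

Let $X^N$ be the Galerkin approximation started from $x\equiv2$. Call $(i,n)\in\Z^3$ \emph{good} if $n<0$, or if $X_i^N\ge1$ on $[n,n+1]$ and $X_i^N(n+1)\ge2$. Points with $i\notin\Gamma_N$ are good. \emph{Mark} $(i,n)$ if $n\ge0$ and $\sigma Z_i$ oscillates by more than $\frac14$ on $[(n-1)\vee0,n+1]$. With $e_3$ the time direction, let
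$$A_1=\{e_1,-e_3\},\quad A_2=\{e_2,-e_3\},\quad A_3=\{e_1,e_2,e_1-e_3,e_2-e_3\}.$$
We claim that an unmarked point $v=(i,n)$ is good if all points of some $v+A_m$ are good.

We may assume that $n\ge0$ and $i\in\Gamma_N$. Put $y(t)=X_i^N(t)-\sigma(Z_i(t)-Z_i(n))$. Suppose that $m\in\{1,2\}$. Then $y(n)\ge2$, and one neighbour is at least $1$ on $[n,n+1]$. By \eqref{e:K}, $\dot y\ge4$ whenever $\frac54\le y\le3$. So $y\ge2$ on $[n,n+1]$ and $y(n+1)\ge3$, and $v$ is good. This also covers $m=3$ when $n=0$. Suppose that $m=3$ and $n\ge1$. Then both neighbours are at least $1$ on $[n-1,n+1]$, and there $\dot y\ge4(1+y^2)$ whenever $y\le3$. Since $\int_\R dy/(4+4y^2)<1$, we have $y\ge3$ on $[n,n+1]$. Again $v$ is good.

\medskip\noindent\underline{\emph{Step 2:}} Comparison with Toom's automaton.

The function $\tau(i,n)=n-i_1-i_2$ is negative on every $A_m$, and $(i_1,i_2,\tau)$ are coordinates on $\Z^3$. The only ray which meets the convex hulls of $A_1$ and $A_2$ passes through $-e_3$, and it misses the convex hull of $A_3$. So Theorem \ref{t:To} applies to these sets, with $\tau$ as time.

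Our marks are $1$-dependent, and their probability tends to $0$ with $\sigma$. By \cite{LSS}, they are dominated by independent marks whose density tends to $0$. Hence there is $\sigma_1>0$ such that, for $\sigma\le\sigma_1$, each point belongs to the set $\mathcal G$ built from our marks with probability at least $\frac34$.

Every point of $\mathcal G$ is good. Indeed, $\tau$ is bounded below on the points which are not good, and a counterexample with the smallest $\tau$ would contradict Step 1. Letting $N\to\infty$, we get $\PP(X_0^x(t)\ge1)\ge\frac34$ for all $t$. The same argument for $-X$ gives $\PP(X_0^{-x}(t)\le-1)\ge\frac34$. So $f(y)=\chi(y_0)$ satisfies $P_tf(x)-P_tf(-x)\ge1$ for all $t$. This proves (1).

\medskip\noindent\underline{\emph{Step 3:}} Scaling.

Apply (1) to the drift $-y^p$ with intensity $\sigma_1$. For $l>0$, the process $lX(l^{p-1}t)$ solves \eqref{e:sys} with the same drift, interaction $l^pI(\cdot/l)$ and intensity $\sigma=\sigma_1l^{(\alpha+p-1)/\alpha}$. This interaction has $\eta=3Kl^{p-1}$. Adding $cx_i$ to $I_i$ and $-cy$ to the drift leaves the system unchanged and increases $\eta$ by $c$. This proves the first inequality in (2). The second follows from $c_*\ge c$ and Proposition \ref{p:cstar}(3).
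\end{proof}

\end{document}
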